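\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eu}{\mathbf{e}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Spec}{Spec}
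\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ch}{ch}

\title{On the Elliptic Genus in Gromov-Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety whose first Chern class is divisible by $N$. The Gromov-Witten invariants of $X$ with fixed domain are twisted, in all genera, by $N$-torsion points of the Jacobian of the domain. The twisted invariants satisfy the splitting axiom, and the invariant of genus one and degree zero is the elliptic genus of level $N$. It follows that this elliptic genus is constant if the small quantum cohomology of $X$ is semisimple, and that it vanishes if a divisor class is invertible in quantum cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The Virasoro conjecture of T. Eguchi, K. Hori, C.-S. Xiong and S. Katz \cite{EHX} ties the Gromov-Witten invariants of a variety $X$ to its Hodge grading $\mu$. It is known for targets with semisimple quantum cohomology \cite{Te}, for curves \cite{OP}, and for orbifold curves \cite{HJK}. X. Liu and C. Wang \cite{LiW} have recently announced a proof for all smooth projective varieties.

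Y. Jiang and H.-H. Tseng \cite{JT} formulated the conjecture for orbifolds and examined it in degree zero. As they explain, the constant term of the operator $\mathcal{L}_0$ is a genus one, degree zero invariant, so the conjecture contains an identity between characteristic numbers and $\mu$. For a manifold of dimension $r$ this is the identity of A. Libgober and J. Wood \cite{LW},
\begin{equation}\label{LW}
\str(\mu^2)=\frac{1}{12}\int_X \bigl(r\,c_r+2c_1c_{r-1}\bigr).
\end{equation}
Now (\ref{LW}) evaluates a single coefficient, that of $q^0z^2$, of the elliptic genus $\Ell(X;\tau,z)$. One may ask whether the rest of the elliptic genus also belongs to Gromov-Witten theory, and whether genus zero invariants constrain it. The purpose of this paper is to show that both are true at the points $z=2\pi i j/N$, where $N$ divides $c_1(X)$. We use the Hodge grading to couple the theory to an $N$-torsion line bundle on the domain curve. The main consequence is that
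\begin{equation}\label{main}
\Ell(X;\tau,2\pi ij/N)=\str\bigl(e^{2\pi ij\mu/N}\bigr)\quad\text{for all }\tau
\end{equation}
whenever the small quantum cohomology of $X$ is semisimple. Thus all coefficients of positive powers of $q$ vanish.

Statements like (\ref{main}) are familiar in the presence of a group action. They then come from the rigidity theorems predicted by E. Witten \cite{BT}, \cite{H}. The closest results are those of F. Hirzebruch and P. Slodowy for homogeneous spin manifolds \cite{HS}, and of A. Hattori and M. Masuda for torus manifolds \cite{HM}. No action is assumed here. On the quantum side, semisimplicity is known to force all cohomology to be of type $(p,p)$ \cite{HMT}. Neither this condition nor the Virasoro constraints imply (\ref{main}); see Section \ref{examples}.

Several ideas are borrowed. Coupling to a line bundle on the curve is natural in Witten's half-twisted model \cite{W}, whose correlators were interpreted by means of determinants and Serre duality by S. Katz and E. Sharpe \cite{KS}. The use of a cofactor map on the derived moduli stack of stable maps, with insertions as rows located at the markings, is taken from \cite{LiW}. We do not use the main theorem of that paper. K. Costello \cite{C} obtained the Witten genus as a volume of the derived space of degree zero maps from an elliptic curve. Raising the genus by means of the Euler class is an idea of C. Teleman \cite{Te}. We treat manifolds only, and the orbifold Virasoro conjecture of \cite{JT} is not proved here.

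Notation is collected in Section \ref{review}. In Section \ref{twisted} we construct the twisted invariants and prove the splitting axiom. Section \ref{degreezero} identifies the invariant of genus one and degree zero. Section \ref{constraints} contains the main result, Theorem \ref{mainthm}, followed by examples. Two facts about duality on derived stacks are proved in Appendix \ref{app}.

\section{Preliminaries}\label{review}

Throughout, $X$ is a connected smooth complex projective variety of dimension $r$, and $N\geq 2$ is an integer dividing $c_1(X)$ in $H^2(X,\zz)$. We fix a line bundle $H$ and an isomorphism $\det T_X\simeq H^N$. Our notation for Gromov-Witten theory \cite{B} is as follows.

\begin{center}
\begin{tabular}{lp{0.72\textwidth}}
$H^{p,q}$ & the group $H^q(X,\Omega_X^p)$.\\
$\mu$ & the operator equal to $p-r/2$ on $H^{p,q}$.\\
$(a,b)$ & the Poincar\'e pairing.\\
$\{\phi_\alpha\},\{\phi^\alpha\}$ & bases of classes of pure Hodge type such that $\sum\phi_\alpha\otimes\phi^\alpha$ is the class of the diagonal.\\
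$\Lambda$ & the Novikov ring of effective classes modulo torsion. It is a domain.\\
$\star$ & the small quantum product on $H^*(X,\Lambda)$.\\
$QH(X)$ & the resulting algebra over the fraction field of $\Lambda$, odd classes included.\\
$\eu$ & the quantum Euler class $\sum\phi_\alpha\star\phi^\alpha$.\\
$\M^{ct}_{g,n}$ & the moduli stack of stable curves of compact type. We always take $n\geq 1$.\\
$\omega_{g,n}$ & the component in $H^0(\Mbar_{g,n},\Lambda)$ of the Gromov-Witten class. It counts maps with fixed domain.
\end{tabular}
\end{center}

The axioms of Gromov-Witten theory give
\begin{equation}\label{tft}
\omega_{0,3}(a,b,c)=(a\star b,c),\qquad \omega_{1,2}(a,b)=(a,b\star\eu).
\end{equation}
If $QH(X)$ is semisimple, then $\eu$ is invertible \cite{Ab}.

Put $q=e^{2\pi i\tau}$ and
$$\vartheta(x)=(e^{x/2}-e^{-x/2})\prod_{k\geq 1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2}.$$
This odd function has simple zeros on $2\pi i(\zz+\tau\zz)$, and
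\begin{equation}\label{quasi}
\vartheta(x+2\pi i)=-\vartheta(x),\qquad \vartheta(x+2\pi i\tau)=-q^{-1/2}e^{-x}\vartheta(x).
\end{equation}
In terms of the Chern roots $\xi_1,\dots,\xi_r$ of $X$, the {\em elliptic genus} is
$$\Ell(X;\tau,z):=\int_X\prod_{k=1}^r\xi_k\frac{\vartheta(\xi_k+z)}{\vartheta(\xi_k)}.$$
For $z=2\pi ij/N$ it is the elliptic genus of level $N$ of \cite{H}, normalized to have weight zero. By Riemann-Roch and Serre duality,
\begin{equation}\label{q0}
\Ell(X;\tau,z)=\str(e^{z\mu})+O(q).
\end{equation}

\section{Twisting by a Line Bundle on the Curve}\label{twisted}

\subsection{Cofactor Formalism}

Stacks, fiber products, pushforwards and exterior powers are derived. Determinant lines are graded, and all signs follow the Koszul rule. A perfect complex of Tor amplitude $[0,1]$ is called a {\em two-term complex}. A morphism $g:M\to S$, locally of finite presentation, is {\em quasi-smooth} if its tangent complex $\TT_g$ is a two-term complex. The rank $d$ of $\TT_g$ is the virtual dimension, and we put $\omega_g=\det\TT_g^\vee$.

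\begin{prop}\label{duality}
For quasi-smooth $g$ there are isomorphisms $g^!\sO_S\simeq\omega_g[d]$, compatible with base change and composition, which are the classical ones when $M$ and $S$ are smooth.
\end{prop}

See Appendix \ref{app}. In particular a proper quasi-smooth morphism has a trace $g_*\omega_g[d]\to\sO_S$, compatible with base change and composition. If $M$ is separated and quasi-smooth over $\cc$, there is likewise a trace $H^d_Z(M,\omega_M)\to\cc$ for every proper closed subset $Z$.

\begin{lemma}[cf. \cite{LiW}, Lemma 4.1]\label{cofactor}
A two-term complex $F$ of rank $d\geq0$ has a map $c_F:\bigwedge^dF^\vee\to\det F^\vee$, compatible with pullback, with the following properties.
\begin{enumerate}
\item If $F=[F^0\to F^1]$, then $c_F$ sends $d$ linear forms on $F^0$ to the determinant of the square matrix obtained by appending them as rows to the differential.
\item Let $F'\to F\to V$ be an exact triangle, with $V$ a vector bundle of rank $c\leq d$. Then $c_F(v\wedge\alpha)=v\otimes c_{F'}(\alpha|_{F'})$ on $\det V^\vee\otimes\bigwedge^{d-c}F^\vee$.
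\item Let $F=F_1\oplus F_2$. On $\bigwedge^aF_1^\vee\otimes\bigwedge^bF_2^\vee$ the map $c_F$ is $c_{F_1}\otimes c_{F_2}$ if $a,b$ are the ranks of $F_1,F_2$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat the universal cases. The stack of two-term complexes is smooth, with spaces of matrices as charts. The stack of triangles in (2) is also smooth, since $V^\vee\otimes F'[1]$ lies in nonpositive degrees. On a smooth stack $\det F^\vee$ is a sheaf, while $\bigwedge^dF^\vee$ lies in nonpositive degrees. Hence maps between them form a set and can be defined and compared on charts. The formula in (1) is unchanged when rows of the differential are added to the linear forms, and when an acyclic summand is added to $F$. So it defines $c_F$. Properties (2) and (3) are expansions of block determinants.
\end{proof}

\begin{definition}
Let $M$ be separated and quasi-smooth over $\cc$, of virtual dimension $d\geq0$. A {\em mock tangent complex} on $M$ is a two-term complex $F$ of rank $d$ together with an isomorphism $\det F^\vee\simeq\omega_M$. For $Z$ proper, $c_F$ followed by the trace gives
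$$\int_{(M,F)}:H^d_Z\bigl(M,\textstyle\bigwedge^dF^\vee\bigr)\to\cc.$$
\end{definition}

Let $i:M'\to M$ be finite, unramified and quasi-smooth, with normal bundle $V$ of rank $c$. Let $u:i^*F\to V$ be any map. Then $F'=\fib(u)$ is a mock tangent complex on $M'$, because $\omega_{M'}=i^*\omega_M\otimes\det V$. We regard $\bigwedge^cu$ as a section of $i^*\bigwedge^cF^\vee\otimes\det V$. Its trace is a class
$$[M',u]\in H^c_{i(M')}\bigl(M,\textstyle\bigwedge^cF^\vee\bigr),$$
whose formation commutes with base change. If $M$ and $M'$ are smooth, $F=T_M$ and $u$ is the projection, this is the usual cycle class.

\begin{lemma}\label{adjunction}
Let $\alpha\in H^{d-c}_Z(M,\bigwedge^{d-c}F^\vee)$, where $i^{-1}(Z)$ is proper. Then
$$\int_{(M,F)}[M',u]\wedge\alpha=\int_{(M',F')}i^*\alpha.$$
\end{lemma}

\begin{proof}
By Lemma \ref{cofactor}(2), $c_F(\bigwedge^cu\wedge i^*\alpha)=c_{F'}(i^*\alpha)$ as classes with coefficients in $\omega_{M'}$. Apply the projection formula and the transitivity of traces.
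\end{proof}

\subsection{Twisted Invariants}

Let $S$ be a scheme \'etale over $\M^{ct}_{g,n}$, with curve $\pi:C\to S$ and markings $x_i$. Let $\fM$ be the smooth stack of prestable curves whose stabilization is a member of this family. Write $\pi':C'\to\fM$ for its universal curve and $\rho:C'\to C$ for the contraction. Let $M$ be the fiber product with $S$ of the derived moduli stack \cite{STV} of stable maps $f:C'\to X$ of class $\beta$. Then $M\to S$ is proper and quasi-smooth, of virtual dimension
$$d=r(1-g)+\int_\beta c_1(X).$$
We omit pullbacks from the notation. Put
$$D=\TT_{C/S}\Bigl(-\sum x_i\Bigr),\qquad D'=\TT_{C'/\fM}\Bigl(-\sum x_i\Bigr).$$
Each is the fiber of the restriction of a tangent complex to the markings. Since $\rho_*\sO=\sO$, the differential of $\rho$ gives an $\sO_C$-linear map $\rho_*D'\to D$.

Let $L$ be a line bundle on $C$ of degree zero on every component of every fiber. Define
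\begin{gather*}
W=\pi_*(D\otimes L)[1],\qquad W'=\pi'_*(D'\otimes L)[1],\\
\widetilde F=\pi'_*\bigl(\cone(df:D'\to f^*T_X)\otimes L\bigr).
\end{gather*}
There are maps $\widetilde F\to W'\to W$, and we put $F=\fib(\widetilde F\to W)$. For $L=\sO$ these maps are the differentials $\TT_M\to\TT_\fM\to T_S$, and $F=\TT_{M/S}$.

\begin{lemma}
$W$ is a vector bundle, $W'$ has amplitude $[-1,0]$, and $\widetilde F$ and $F$ are two-term complexes. Their ranks do not depend on $L$.
\end{lemma}

\begin{proof}
We check this on fibers. The hypercohomology of $D'\otimes L$ lies in degrees $0$ and $1$. In degree $0$ it consists of $L$-valued vector fields vanishing at the nodes and markings. For degree reasons these are supported on unstable components. So there are none on $C$. On $C'$ they inject into $H^0(f^*T_X\otimes L)$, since $f$ is nonconstant on unstable components. The ranks are constant because $L$ deforms to $\sO$.
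\end{proof}

Restriction to $x_i$ gives a map $\widetilde F\to ev_i^*T_X\otimes L_{x_i}$. For $L=\sO$ it is the differential of $ev_i$. Thus a class $\gamma\in H^{p,q}$ defines
\begin{equation}\label{rows}
ev_i^*\gamma\in H^q\bigl(M,\textstyle\bigwedge^p\widetilde F^\vee\otimes L_{x_i}^p\bigr),
\end{equation}
and also a class with $F$ in place of $\widetilde F$. This is where the Hodge grading enters.

To integrate these classes we must compare $\det F$ with $\det\TT_{M/S}$. We do so by letting $L$ vary. For a family of curves of compact type over a base $B$, let $\sJ\to B$ be the stack of line bundles of multidegree zero. It is a $\Gm$-gerbe over an abelian scheme. Write $[k]$ for the map $L\mapsto L^k$. A line bundle on $\sJ$ is {\em rigidified} if it is trivialized along $L=\sO$.

\begin{lemma}\label{rigid}
Let $B$ be a smooth stack. Two rigidified line bundles on $\sJ$ admit at most one isomorphism respecting the rigidifications. They admit one if they are isomorphic on each fiber over a dense open subset of $B$.
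\end{lemma}

\begin{proof}
Every function on $\sJ$ comes from $B$, which gives uniqueness. Under the second hypothesis the ratio of the two bundles has $\Gm$-weight zero, so it descends to the abelian scheme. It defines a section of the separated Picard scheme of that abelian scheme. This section vanishes on a dense open set, hence everywhere.
\end{proof}

For a perfect complex $G$ on the curve, define the rigidified line bundles
$$\delta(G)=\det\pi_*(G\otimes L)\otimes(\det\pi_*G)^{-1},\qquad \Theta=\delta(\sO)^{-1}.$$
We use the same notation on $C'$. Let $\fB\to\fM$ be the stack of triples consisting of a rank $r$ bundle $V$ on $C'$, a line bundle $A$, and an isomorphism $\det V\simeq A^N$. It is smooth over $\fM$, even as a derived stack, since bundles on curves are unobstructed.

\begin{lemma}\label{anomaly}
On $\sJ$ over $\fB$, respectively over $S$, there are unique rigidified isomorphisms
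\begin{align}
\delta(V)\otimes\delta(D')^{-1}\otimes\delta(D)&\simeq\Theta^{-r}\otimes[N]^*\bigl(\delta(A)\otimes\Theta\bigr),\label{iso1}\\
\Theta^{2N^2}&\simeq[N]^*\bigl(\Theta^{N+1}\otimes[-1]^*\Theta^{1-N}\bigr).\label{iso2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{rigid} we may work with one smooth curve $C'=C$, where $D'=D$. Write $A=\sO(\sum m_ky_k)$. In the Grothendieck group of $C$,
$$[A]=[\sO]+\sum m_k[\sO_{y_k}],\qquad [V]=r[\sO]+N\sum m_k[\sO_{y_k}].$$
As $\delta(\sO_y)=L_y$, both sides of (\ref{iso1}) are $\Theta^{-r}\otimes\bigotimes L_{y_k}^{Nm_k}$. For (\ref{iso2}), write $\Theta^2$ as the product of $\Theta\otimes[-1]^*\Theta$ and $\Theta\otimes[-1]^*\Theta^{-1}$. By the theorem of the cube, $[N]^*$ raises the first factor to the power $N^2$ and the second to the power $N$. The $\Gm$-weights agree as well: both sides have weight $2N^2(g-1)$.
\end{proof}

Now suppose that $L$ comes with an isomorphism $L^N\simeq\sO$. This trivializes the bundles $[N]^*(\cdots)$ above. So (\ref{iso2}) gives a {\em canonical trivialization} of $\Theta^{2N^2}$. The pair $(f^*T_X,f^*H)$ defines a map $M\to\fB$, under which the left side of (\ref{iso1}) becomes $\det F\otimes\omega_{M/S}$. We obtain
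\begin{equation}\label{orientation}
\det F^\vee\simeq\omega_{M/S}\otimes\Theta^r.
\end{equation}

\begin{definition}
Let $\gamma_i\in H^{p_i,q_i}$. If $\sum p_i=\sum q_i=d$, we apply $c_F$, then (\ref{orientation}), then the trace of $M\to S$ to the product of the classes (\ref{rows}). The result is the {\em twisted invariant}
$$\langle\gamma_1,\dots,\gamma_n\rangle^L_{g,\beta}\in H^0\Bigl(S,\Theta^r\otimes\bigotimes_iL_{x_i}^{p_i}\Bigr).$$
In all other cases the invariant is zero. Put $\langle\cdots\rangle_g^L=\sum_\beta Q^\beta\langle\cdots\rangle^L_{g,\beta}$.
\end{definition}

The construction is \'etale local on $S$. So the twisted invariants are regular sections over the stack $\sR_{g,n}$ of pointed curves of compact type with a line bundle $L$ and an isomorphism $L^N\simeq\sO$. This stack is a $\mu_N$-gerbe over a finite \'etale cover of $\M^{ct}_{g,n}$. After trivializing the lines involved, the value at $s\in S$ is an integral over $(M_s,F)$, where $M_s$ is the derived fiber.

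\subsection{Relation to Geometric Theory}

\begin{prop}\label{comparison}
On a smooth pointed curve without automorphisms,
$$\langle\gamma_1,\dots,\gamma_n\rangle^{\sO}_g=\omega_{g,n}(\gamma_1,\dots,\gamma_n).$$
\end{prop}

The proof is in Appendix \ref{app}.

Next let $C_s=C_1\cup_yC_2$ have two smooth components, of genera $g_1,g_2$, with sets of markings $I_1,I_2$. Put $L_k=L|_{C_k}$. The normalization sequence gives
\begin{equation}\label{thetaglue}
\Theta=\Theta_1\otimes\Theta_2\otimes L_y.
\end{equation}
By the uniqueness in Lemma \ref{rigid}, this respects the canonical trivializations of the $2N^2$-th powers, where for $L_y$ we use $L^N\simeq\sO$.

\begin{thm}[Splitting]\label{splitting}
At the point $s$ we have, with the usual signs for odd classes,
$$\langle\gamma_1,\dots,\gamma_n\rangle^L_g=\sum_\alpha\langle\gamma_{I_1},\phi_\alpha\rangle^{L_1}_{g_1}\,\langle\phi^\alpha,\gamma_{I_2}\rangle^{L_2}_{g_2}.$$
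\end{thm}

\begin{proof}
Fix $\beta$ and write $\gamma$ for the product of the insertions. We may assume $\sum p_i=\sum q_i=d$, since otherwise both sides vanish. Take $S$ to be a small affine chart, with coordinates $t_1,\dots,t_e$ whose only common zero is $s$, such that the node persists exactly along $B=\{t_1=0\}$. Trivialize $\Theta$ and the $L_{x_i}$, and trivialize $L_y$ along $B$.

Let $\fD$ be the stack of curves in $\fM$ with a chosen node $y'$ that divides the genus and the markings as $y$ does. It is smooth. The map $\fD\to\fM$ is finite and unramified, with image the divisor $\partial=\{t_1=0\}$. Let $\sN$ be its normal bundle. On the curve over $\fD$ there is an exact triangle
$$D_1'\oplus D_2'\to D'\to y'_*\sN[-1].$$
Here $D_k'$ belongs to the $k$-th half of the curve, with $y'$ as an extra marking. Twisting by $L$ and pushing forward gives
\begin{equation}\label{node}
W_1'\oplus W_2'\to W'\xrightarrow{u}\sN.
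\end{equation}
On the dense open substack $B\subset\fD$ of stable curves, this is an exact sequence of vector bundles $W_1\oplus W_2\to W|_B\to N_{B/S}$.

Choose a frame $w_1,\dots,w_e$ of $W^\vee$ with $w_1|_B=dt_1\circ u$. Identify $w_1\wedge\dots\wedge w_e$ with $dt_1\wedge\dots\wedge dt_e$. Together with (\ref{orientation}), this makes $\widetilde F$ a mock tangent complex on $M$. Let $\epsilon_k\in H^1_{\{t_k=0\}}(S,W^\vee)$ be the class of $w_k/t_k$. Applying Lemma \ref{adjunction} $e$ times, we find that the invariant at $s$ is
$$\int_{(M,\widetilde F)}\epsilon_1\cdots\epsilon_e\,\gamma.$$

We claim that $\epsilon_1$ pulls back to $[\fD,u]$ in $H^1_\partial(\fM,W'^\vee)$. Since $W'^\vee$ lies in degrees $0$ and $1$, this group consists of the sections of a sheaf that locally embeds in a direct sum of copies of $\sO(*\partial)/\sO$. Such a section is determined at the generic points of $\partial$. These lie in the open substack $S\subset\fM$, where the claim holds by the choice of $w_1$.

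Now apply Lemma \ref{adjunction} to $M\times_\fM\fD\to M$, and then to $t_2,\dots,t_e$. The curve over $\fD$ is the pushout of its two halves, so we arrive at the stack
$$M'=\coprod_{\beta_1+\beta_2=\beta}M_1\times_XM_2.$$
Here $M_k$ is the derived stack of stable maps of class $\beta_k$ with stabilized domain $C_k$. The forms $w_2,\dots,w_e$ restrict to a frame of $(W_1\oplus W_2)^\vee$. Hence (\ref{node}) and the normalization sequence for $f^*T_X\otimes L$ show that the resulting m ock tangent complex is
\begin{equation}\label{Fprime}
F'=\fib\bigl(F_1\oplus F_2\to ev_{y'}^*T_X\otimes L_y\bigr),
\end{equation}
the map being the difference of the two restrictions to the node.

There are two isomorphisms $\det F'^\vee\simeq\omega_{M'}$. One is inherited from $M$, and the other from $M_1\times M_2$ through (\ref{Fprime}). We check that they agree. The first does not depend on the frames: it comes from (\ref{orientation}) and the identification
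$$\det F'=\det F\otimes N_{B/S}\otimes\sN^{-1}$$
given by (\ref{node}). This identification and (\ref{Fprime}) exist for every $L$ of multidegree zero. Divide them by their versions for $L=\sO$. The left side of (\ref{iso1}) for $C_s$ is then identified with the product of the left sides for $C_1$ and $C_2$, times $L_y^{-r}$. The normalization sequence relates the right sides in the same way. These identifications involve only the curves and the bundles on them, so they are pulled back from $\sJ$ over the smooth stack $\fB\times_\fM\fD$. They are rigidified. By Lemma \ref{rigid} they commute with (\ref{iso1}), as required.

Finally apply Lemma \ref{adjunction} to $M_1\times_XM_2\to M_1\times M_2$. Its class is the pullback, in the sense of (\ref{rows}), of the class $\sum\phi_\alpha\otimes\phi^\alpha$ of the diagonal. The integral over $(M_1\times M_2,F_1\oplus F_2)$ factors by Lemma \ref{cofactor}(3) and the K\"unneth formula.
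\end{proof}

\section{Degree zero maps from elliptic curves.}\label{degreezero}

Let $(E,o)$ be an elliptic curve with period $\tau$. Choose $\eta\in H^1(E,\sO)$ so that $x\mapsto L(x):=\exp(x\eta)$ identifies $\cc/2\pi i(\zz+\tau\zz)$ with the Jacobian. The cofactor of the rank zero complex $R\Gamma(L(x))$ is a section of its dual determinant, with simple zeros on the lattice. So it equals $\vartheta(x)\varepsilon(x)$ for a nowhere vanishing holomorphic section $\varepsilon$ over $\cc$. Put
$$\varpi(z)=\varepsilon(z)/\varepsilon(0).$$
This is a basis of $\Theta$ at $L=L(z)$.

\begin{thm}\label{ell}
Let $z=2\pi ij/N$ and $L=L(z)$. Then $\varpi(z)^{2N^2}$ is the canonical trivialization, and
$$\langle1\rangle^L_{1,0}=\pm\Ell(X;\tau,z)\,\varpi(z)^r,$$
with a sign that does not depend on $\tau$.
\end{thm}

\begin{proof}
We first describe $M$, which is the derived stack of degree zero maps $E\to X$. Locally on the base, such a map lands in an affine open subset. It therefore depends on $E$ only through $R\Gamma(E,\sO)=\cc\oplus\cc\eta$. As in \cite{BN}, the map $E\to B\Ga$ classified by $\eta$ gives
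$$M=\operatorname{Map}(B\Ga,X)=\Spec_X\operatorname{Sym}(\Omega_X[1]),\qquad H^0(M,\sO)=\bigoplus_kH^{k,k}.$$

For any bundle $V$ on $X$, the ideal $\cc\eta$ gives a triangle $V[-1]\to\pi_*f^*V\to V$, and hence a trivialization $t$ of $\det(\pi_*f^*V)^\vee$. For $V=T_X$ this is the tangent triangle of $M\to X$. Its first term is the complex of derivations into the square-zero ideal, which also defines the linear structure of $M$ over $X$. Now $M\to X$ is the self-intersection of the zero section of $T_X$, so its trace is the projection onto the top term of the Koszul complex. Thus for $h\in H^0(M,\sO)$ the trace of $ht$ is $\pm\int_Xh$.

The bundle $f^*V$ is pulled back from the formal completion at $0$ of $[\mathfrak{gl}_r/GL_r]$. A matrix $x$ corresponds to the bundle $\exp(x\eta)$, whose cohomology is the complex $[\cc^r\xrightarrow{x}\cc^r]$, and $t$ is the evident trivialization of its determinant. The pullback of $x$ to $M$ is, up to sign, the Atiyah class of $V$. So an invariant power series in $x$ pulls back to the corresponding series in the Chern roots, up to a sign in each degree. The line bundle $f^*H$ is pulled back in the same way from $L(a)$, where $Na=\operatorname{tr}x$.

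It remains to compute the image of $c_F$ under (\ref{orientation}) as an invariant series in $x$. We may take $x$ diagonal, with entries $\xi_k$. The cofactor of $R\Gamma(L(\xi_k))$ is both $\xi_kt$ and $\vartheta(\xi_k)\varepsilon(\xi_k)$, so
\begin{equation}\label{duflo}
\prod_k\varepsilon(\xi_k)=\prod_k\frac{\xi_k}{\vartheta(\xi_k)}\cdot t.
\end{equation}
For the moment let $z$ be arbitrary. We have
\begin{equation}\label{cF}
c_F=\prod_k\vartheta(\xi_k+z)\,\varepsilon(\xi_k+z).
\end{equation}
By (\ref{quasi}) and $Na=\sum\xi_k$, the function
$$\frac{\prod_k\vartheta(\xi_k+z)}{\vartheta(z)^r}\cdot\frac{\vartheta(Nz)}{\vartheta(a+Nz)}$$
is elliptic in $z$. Therefore the assignment
$$\prod_k\frac{\varepsilon(\xi_k+z)}{\varepsilon(\xi_k)}\longmapsto\varpi(z)^r\cdot\frac{\varepsilon(a+Nz)\,\varepsilon(0)}{\varepsilon(a)\,\varepsilon(Nz)}$$
descends to an isomorphism of line bundles on the Jacobian. It is the identity at $z=0$, so it is the isomorphism induced by (\ref{iso1}) on dual lines.

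Now put $Nz=2\pi ij$. An isomorphism $L^N\simeq\sO$ preserves cofactors, so it identifies $\varepsilon(x+Nz)$ with $(-1)^j\varepsilon(x)$. The last fraction becomes $1$. By (\ref{duflo}) and (\ref{cF}), the image of $c_F$ is
$$\prod_k\xi_k\frac{\vartheta(\xi_k+z)}{\vartheta(\xi_k)}\cdot t\otimes\varpi(z)^r.$$
Taking the trace gives the formula for $\langle1\rangle^L_{1,0}$.

Similarly, $\vartheta(z)^{2N^2}/\vartheta(Nz)^2$ is elliptic, so (\ref{iso2}) sends $\varpi(z)^{2N^2}$ to $\varpi(Nz)^{N+1}\varpi(-Nz)^{1-N}$. At $Nz=2\pi ij$ this is $(-1)^{2j}=1$.
\end{proof}

\section{Constraints on the elliptic genus.}\label{constraints}

\subsection{The Main Theorem}

Fix $z=2\pi ij/N$ with $j$ prime to $N$. This is no loss of generality, since $N$ can be replaced by a divisor. Over the upper half plane we have the family $(E_\tau,o)$ and the line bundle $L=L(z)$, of order exactly $N$. Trivialize $L_o$, and take the isomorphism $L^N\simeq\sO$ compatible with this trivialization. Trivialize $\Theta$ by $\varpi(z)$. The one-point invariants become $\Lambda$-linear forms
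$$Z_\tau:H^*(X,\Lambda)\to\Lambda,\qquad Z_\tau(a)=\langle a\rangle^L_1,$$
whose coefficients are holomorphic in $\tau$.

\begin{prop}\label{vanish}
If $b\in H^{p,q}$ and $N\nmid p$, then $Z_\tau(a\star b)=0$ for all $a$.
\end{prop}

\begin{proof}
Keep the first marking at $o$ and let the second run over $E_\tau$. This is a complete curve in $\sR_{1,2}$. Along it, $\langle a,b\rangle^L_{1,\beta}$ is a section of $L^p$. This is a nontrivial line bundle of degree zero, so the section vanishes. At the point where the two markings meet, Theorem \ref{splitting}, Proposition \ref{comparison} and (\ref{tft}) give $\langle a,b\rangle^L_1=\pm Z_\tau(a\star b)$.
\end{proof}

\begin{prop}\label{constant}
For every $b$, the value $Z_\tau(b\star\eu)$ does not depend on $\tau$.
\end{prop}

\begin{proof}
We pass to genus two. The coarse space of $\M^{ct}_2$ is the moduli space of principally polarized abelian surfaces. Its boundary in the Satake compactification has codimension two, so it has only constant regular functions. The same holds for $\M^{ct}_{2,1}$, which is proper over it with connected fibers. A regular function on a finite \'etale cover satisfies a monic equation with coefficients from the base. Hence regular functions on $\sR_{2,1}$ are locally constant.

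Let $b\in H^{p,q}$. The invariant $\langle b\rangle^L_{2,\beta}$ is a section over $\sR_{2,1}$ of $\Theta^r\otimes L_{x_1}^p$, and the $2N^2$-th power of this line bundle is canonically trivial. So the $2N^2$-th power of the invariant is locally constant.

Fix a general two-pointed curve $(E',y,x_1)$ of genus one. Glue $y$ to $o\in E_\tau$, and extend $L$ trivially over $E'$. Trivialize $\Theta$ on this family using $\varpi(z)$ and (\ref{thetaglue}). By Theorem \ref{ell}, this trivialization is a $2N^2$-th root of the canonical one. So $\langle b\rangle^L_{2,\beta}$ becomes a continuous function of $\tau$ with constant $2N^2$-th power, and it is therefore constant. On the other hand, Theorem \ref{splitting}, Proposition \ref{comparison} and (\ref{tft}) give
$$\langle b\rangle^L_2=\sum_\alpha Z_\tau(\phi_\alpha)\,\omega_{1,2}(\phi^\alpha,b)=\pm Z_\tau(b\star\eu).$$
This proves the proposition.
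\end{proof}

Let $I_N\subset QH(X)$ be the ideal generated by all $H^{p,q}$ with $N\nmid p$.

\begin{thm}\label{mainthm}
Let $X$ be a smooth projective variety, let $N\geq2$ divide $c_1(X)$, and let $j$ be prime to $N$.
\begin{enumerate}
\item If $I_N=QH(X)$, then $\Ell(X;\tau,2\pi ij/N)=0$. This applies whenever some divisor class is invertible in $QH(X)$.
\item If $\eu$ is invertible in $QH(X)/I_N$, then
$$\Ell(X;\tau,2\pi ij/N)=\str\bigl(e^{2\pi ij\mu/N}\bigr)\quad\text{for all }\tau.$$
This applies whenever $QH(X)$ is semisimple.
\end{enumerate}
\end{thm}

\begin{proof}
In case (2), after clearing denominators, we have
$$\lambda\cdot1=b\star\eu+\sum_ka_k\star b_k.$$
Here $0\neq\lambda\in\Lambda$, the classes $b$ and $a_k$ lie in $H^*(X,\Lambda)$, and $b_k\in H^{p_k,q_k}$ with $N\nmid p_k$. By Propositions \ref{vanish} and \ref{constant}, $\lambda Z_\tau(1)$ does not depend on $\tau$. Since $\Lambda$ is a domain, neither does $Z_\tau(1)$. By Theorem \ref{ell} its term of degree zero is $\pm\Ell(X;\tau,z)$, and (\ref{q0}) gives the value of the constant. In case (1) we may take $b=0$, and then $Z_\tau(1)=0$.
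\end{proof}

The hypotheses have a simple meaning when $X$ has no odd cohomology. Since $N$ divides $c_1(X)$, multiplication by $e^{2\pi ip/N}$ on $H^{p,q}$ is an automorphism of $QH(X)$, and $I_N$ defines its fixed locus in $\Spec QH(X)$. In (1) there are no fixed points. In (2) all fixed points are reduced points of $\Spec QH(X)$.

Expanding at another cusp gives a vanishing theorem for twisted forms.

\begin{cor}\label{forms}
Suppose that $QH(X)$ is semisimple. Let $j\geq1$ and $p\geq0$ satisfy $(p+1)j<N$. Then
$$\chi(X,\Omega^p_X\otimes H^{-j})=\begin{cases}(-1)^p\str\bigl(e^{2\pi ij\mu/N}\bigr)&\text{if }p=\frac r2\bigl(1-\frac jN\bigr),\\ 0&\text{otherwise.}\end{cases}$$
\end{cor}

\begin{proof}
Put $s=j/N$. The formula $\vartheta(x/\tau;-1/\tau)=\tau^{-1}e^{x^2/4\pi i\tau}\vartheta(x;\tau)$ gives
$$\Ell(X;-1/\tau,2\pi is)=q^{rs^2/2}\int_X\prod_k\xi_ke^{s\xi_k}\frac{\vartheta(\xi_k+2\pi is\tau)}{\vartheta(\xi_k)}.$$
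By Riemann-Roch and Serre duality, the right side is $q^{-rs(1-s)/2}$ times
$$\chi\Bigl(X,H^{-j}\otimes\bigotimes_{k\geq1}\bigl(\lambda_{-q^{k-1+s}}\Omega_X\otimes\lambda_{-q^{k-s}}T_X\otimes S_{q^k}(\Omega_X\oplus T_X)\bigr)\Bigr),$$
where $\lambda_t$ and $S_t$ denote total exterior and symmetric powers. Below order $q^{1-s}$ this series is $\sum_p(-1)^pq^{ps}\chi(\Omega_X^p\otimes H^{-j})$. Now apply Theorem \ref{mainthm}(2), with $j/N$ written in lowest terms.
\end{proof}

\subsection{Examples}\label{examples}

First let $X$ be a quadric of dimension $r\geq3$, with $N=r$ and $H=\sO(1)$. Its small quantum cohomology is semisimple. Take $j=1$ and $p\leq r-2$. Corollary \ref{forms} says that $\chi(\Omega^p_X(-1))=0$ unless $p=(r-1)/2$. For odd $r$ we have
$$\str\bigl(e^{2\pi i\mu/r}\bigr)=\sum_{k=0}^re^{2\pi i(k-r/2)/r}=-1,$$
so the exceptional value is $(-1)^{(r+1)/2}$. This agrees with \cite{Sn}: the only nonzero group is $H^{(r+1)/2}(\Omega_X^{(r-1)/2}(-1))=\cc$.

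Next let $X\subset\mathbb{P}^6$ be a smooth intersection of two quadrics, so that $r=4$ and $N=3$. The Euler and conormal sequences give
$$\chi(\Omega_X(-1))=7\chi(\sO(-2))-\chi(\sO(-1))-2\chi(\sO(-3))=-2.$$
By the proof of Corollary \ref{forms}, the elliptic genus of level $3$ is not constant. This recovers the fact that $QH(X)$ is not semisimple. However, all cohomology of $X$ is of type $(p,p)$. Its big quantum cohomology is generically semisimple \cite{Hu}, so the Virasoro constraints hold by \cite{Te}. Thus (\ref{main}) follows from none of these properties, and small quantum cohomology cannot be replaced by big quantum cohomology in Theorem \ref{mainthm}.

\appendix

\section{On Propositions \ref{duality} and \ref{comparison}}\label{app}

We use the derived deformation to the normal bundle (\cite{Kh}, Section 1). It associates functorially to a quasi-smooth morphism $g:M\to S$ a quasi-smooth morphism $M\times\aaa^1\to\Def(g)$ over $\aaa^1=\Spec\cc[t]$. This morphism is $\Gm$-equivariant, where $t$ has weight $1$. Its fiber at $t=1$ is $g$. Its fiber at $t=0$ is the zero section of the vector bundle stack $\TT_g[1]$, whose linear functions have weight $-1$. The use of this equivariance to reduce to the linear case follows \cite{GR} and \cite{Ta}. Traces in this setting are also constructed in the appendix of \cite{LiW}.

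\begin{proof}[Proof of Proposition \ref{duality}]
The complex $g^!\sO$ is invertible and commutes with base change (\cite{AG}, Section 2.2). An equivariant line bundle on $M\times\aaa^1$ is freely generated by its part of lowest weight, so its fibers at $0$ and $1$ are canonically identified. Apply this to the relative dualizing complex of $M\times\aaa^1\to\Def(g)$. It identifies $g^!\sO$ with the relative dualizing complex of the zero section of $\TT_g[1]$.

This zero section is pulled back from the universal one over the stack of two-term complexes. The universal zero section is a morphism of smooth stacks, and classical duality gives the required isomorphism for it. The construction commutes with base change. If $M$ and $S$ are smooth, so is $\Def(g)$, and we recover the classical isomorphism.

For $M\xrightarrow{g}M'\xrightarrow{h}S$, the failure of compatibility with composition is a unit in $H^0(M,\sO)$. The same unit for
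$$M\times\aaa^1\to\Def(g)\to\Def(hg)$$
is $\Gm$-invariant, hence independent of $t$. At $t=0$ the morphisms are $M\to\TT_g[1]\to\TT_{hg}[1]$. They are pulled back from the smooth stack of exact triangles of two-term complexes, where the unit is $1$ by classical duality.
\end{proof}

Let $i:Z\to U$ be a quasi-smooth closed immersion over a base $B$, with normal bundle $V$ of rank $c$. The $c$-th exterior power of the conormal map is a section
$$\kappa\in H^0\bigl(Z,\textstyle\bigwedge^c\LL_{U/B}\otimes\det V\bigr).$$

\begin{lemma}\label{chern}
The trace of $\kappa$ is $\ch_c(i_*\sO_Z)\in H^c(U,\bigwedge^c\LL_{U/B})$.
\end{lemma}

\begin{proof}
Put $P=i_*\sO_Z$. The class $\ch_c(P)$ is obtained from the $c$-th power of the Atiyah class of $P$ by applying the evaluation map $P^\vee\otimes P\to\sO$. Since $P$ is an algebra, evaluation is the action $P^\vee\otimes P\to P^\vee$ followed by the trace $P^\vee=i_*\det V[-c]\to\sO$. So $\ch_c(P)$ is the trace of a section $\kappa'$ of the same complex as $\kappa$. Its formation commutes with pullback and with change of $B$.

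To show that $\kappa'=\kappa$, consider $Z\times\aaa^1\to\Def(i)$ over $B\times\aaa^1$. Its normal bundle $\mathcal V$ is generated in weight $1$. The conormal triangle filters the complex in which $\kappa$ and $\kappa'$ take values. The graded pieces are $\bigwedge^k\mathcal V\otimes\bigwedge^k\LL_{Z/B}$ for $0\leq k\leq c$, and the inclusion of the piece $k=0$ is $\kappa$. The pieces with $k>0$ have only positive weights. As $\kappa'$ is invariant, $\kappa'=h\kappa$ for some $h\in H^0(Z,\sO)$.

We compute $h$ at $t=0$, where $i$ is the zero section of $V$. We may replace $B$ by $Z$, after which $\kappa$ is a generator. The situation is then pulled back from $BGL_c\to[\aaa^c/GL_c]$, so $h$ is a constant. It equals $1$, because $\ch_c$ of the structure sheaf of a point of $\mathbb{P}^c$ is the class of that point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
For $L=\sO$ we have $F=\TT_{M_s}$, and (\ref{orientation}) is the identity. We first embed $M_s$ in a smooth stack.

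Choose a projective embedding of $X$. By \cite{BS}, sending a stable map to its Hilbert point and its markings embeds the classical moduli stack as a closed substack of $[Y^{s}/PGL]$, where $Y^{s}$ is the stable locus in a product of projective spaces. The Hilbert point is defined by a surjection of vector bundles, so this morphism is also defined on the derived stack. It is a closed immersion, since that is a condition on truncations. Our curve has no automorphisms, so $M_s$ is a closed substack as well.

By \cite{Ki}, $[Y^s/PGL]$ is open in a smooth proper Deligne-Mumford quotient stack. Taking the product with $X^n$, we get a closed immersion $i:M_s\to U$ into a smooth proper stack, such that the insertion is $i^*\alpha$ with $\alpha\in H^d(U,\Omega_U^d)$. Let $V$ be the normal bundle and $c$ its rank.

Since $\TT_{M_s}=[i^*T_U\to V]$, the cofactor of $i^*\alpha$ is $\kappa\wedge i^*\alpha$. By the transitivity of traces and Lemma \ref{chern}, the invariant equals
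$$\int_U\ch_c(i_*\sO_{M_s})\wedge\alpha.$$
The Riemann-Roch theorem for quasi-smooth closed immersions (\cite{Kh}, Section 3) states that $\ch(i_*\sO_{M_s})=i_*\bigl(\operatorname{td}(V)^{-1}\cap[M_s]^{vir}\bigr)$. Hence the invariant is $\int_{[M_s]^{vir}}\alpha$. Finally, $[M_s]^{vir}$ is the Gysin restriction of the virtual class of the stack of stable maps to the fiber over $s$. So this integral is the coefficient of $Q^\beta$ in $\omega_{g,n}$.
\end{proof}

\end{document}
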